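# Thresholds and lifetimes of holes in the one-dimensional complex Ginzburg–Landau equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the saddle-point picture of homoclinic holes from the 1D complex Ginzburg–Landau equation. For an explicit region of coefficients, and backgrounds just inside the Eckhaus boundary, we prove that the holes have exactly one unstable mode. Its growth rate $\lambda$ and the coupling to the background are obtained in closed form. We then prove that every hole with such a spectrum has a stable manifold of codimension one, and that the lifetime of nearby holes diverges logarithmically with slope exactly $1/\lambda$. This law holds for disordered as well as uniform backgrounds.

---

Unstable local structures can organize an extended system by separating the perturbations that die out from those that grow. A standard example occurs in the complex Ginzburg–Landau equation (CGLE)

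$$A_t=A+(1+ic_1)A_{xx}-(1-ic_3)|A|^2A. \tag{1}$$

Its *homoclinic holes* [1] are propagating dips of $|A|$ that carry a peak of the phase gradient and connect a plane wave of wavenumber $q$ to itself. In simulations a perturbed hole either decays or steepens into a *defect*, a zero of $A$. Van Hecke and Howard [2] found numerically that the period of the resulting hole–defect cycle obeys

$$\tau\simeq-s\ln(q-q_{coh})+\tau_0, \tag{2}$$

with $s$ close to the inverse of the hole's unstable eigenvalue $\lambda$. They explained this by the flow near a saddle with a single unstable direction. In their model the peak phase gradient of a coherent hole is $q_m=q_n+gq$, with a phenomenological $g<0$. Later simulations traced hole–defect chaos to the sensitivity of the lifetimes to background disorder [3].

To our knowledge this picture has not been proved. The count of unstable modes is numerical [1,4]. Ordinary saddle theory does not apply, because the continuous spectrum touches the imaginary axis and a change of $q$ is not a localized perturbation. Near the Eckhaus boundary, Korteweg–de Vries (KdV) descriptions were derived formally in [5]. The KdV approximation for structures of width $1/k$ is justified in [6] for times of order $k^{-3}$, but we will see that holes evolve on the scale $k^{-4}$. Instability of pulses was recently shown for a reduced model of the real equation [7].

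In this Letter we prove three results for Eq. (1) itself.

*(i)* In an explicit region of $(c_1,c_3)$, holes near the Eckhaus boundary have exactly one unstable mode, with closed forms for $\lambda$ and $g$.

*(ii)* Any hole with this spectrum, in a stable background, has a stable manifold of codimension one.

*(iii)* Near this manifold the lifetime obeys Eq. (2) with $s=1/\lambda$ and a power-law error, and the law extends to nonuniform backgrounds that do not decay at infinity.

By lifetime we mean the time needed to leave the neighborhood of the coherent hole. We do not prove that the departing hole reaches a defect, nor that the periodic cycle of [2] exists.

*Plane waves –* We assume $c_1,c_3\ge0$, $c_1+c_3>0$ and $c_1c_3<1$. Put $\rho=1-q^2$ and

$$A=A_qe^{u},\qquad A_q=\sqrt\rho\,e^{i[qx-(c_1q^2-c_3\rho)t]},\qquad u=r+i\theta .$$

In the frame $\xi=x-vt$, Eq. (1) becomes

$$u_t=F(u)+vu',\qquad F=(1+ic_1)(u''+u'^2+2iqu')-(1-ic_3)\rho(e^{2r}-1). \tag{3}$$

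On modes $(r,\theta)e^{\nu\xi}$, the linearization $L_\infty$ at $u=0$ acts as

$$z-L_\infty(\nu)=\begin{pmatrix}\tilde z+2\rho&Z\\-Z-2\rho c_3&\tilde z\end{pmatrix}, \tag{4}$$

where $\tilde z=z-\nu^2-(v-2c_1q)\nu$ and $Z=c_1\nu^2+2q\nu$. Its eigenvalues are

$$z_\pm=\nu^2+(v-2c_1q)\nu-\rho\pm(\rho^2-2\rho c_3Z-Z^2)^{1/2}.$$

Expanding the phase mode gives

$$z_+=(v-v_g)\nu+D\nu^2-\gamma(q)\nu^3+O(\nu^4), \tag{5}$$

$$v_g=2q(c_1+c_3),\qquad D=1-c_1c_3-2(1+c_3^2)q^2/\rho .$$

With $h=(1-c_1c_3)/(1+c_3^2)$, the diffusion constant $D$ vanishes at the Eckhaus boundary $q_E=\sqrt{h/(2+h)}$. There the cubic coefficient is $\gamma:=\gamma(q_E)=v_g/\rho>0$.

For real $y\neq0$, the condition $\mathrm{Re}\,z_\pm(iy)<0$ is equivalent to

$$(\rho+y^2)^2[2\rho D+(1+c_1^2)y^2]+4q^2(c_1+c_3)y^2[2\rho c_3+(c_3-c_1)y^2]>0. \tag{6}$$

This holds for $0\le q\le q_E$. Indeed, the only negative term, $-4q^2c_1^2y^4$, is outweighed by $2\rho(1+c_1^2)y^4$, since $2q^2\le\rho$.

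*Coherent holes –* A homoclinic hole is a steady solution $u_h$ of (3) for which $r_h$ and $u_h'$ decay exponentially at both ends. We normalize $\theta_h(+\infty)=0$. The linearization about it is

$$L=L_\infty+V,\qquad Vu=2(1+ic_1)u_h'u'-2(1-ic_3)\rho(e^{2r_h}-1)\,\mathrm{Re}\,u .$$

The holes outrun phase perturbations, so we use the space $L^2_a$ with norm $\|e^{a\xi}u\|_{L^2}$, and likewise $H^m_a$. We call a hole a *saddle* if two conditions hold:

- The background is stable: $D>0$ and (6) holds.
- For some $\beta>0$ and some $a>0$ below the decay rate of the hole, the spectrum of $L$ on $L^2_a$ in $\mathrm{Re}\,z\ge-2\beta$ consists of two simple eigenvalues, $0$ and $\lambda>0$.

The eigenvalue $0$ belongs to the translation mode $u_h'$.

**Theorem 1.** *Let*

$$\Sigma=h\,[\,72(1-c_1c_3)+28c_3(c_1+c_3)\,]-5(1+c_1^2). \tag{7}$$

*For every small $k>0$ there is a homoclinic hole with $v=v_g+4\gamma k^2$ and*

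$$D(q)=\frac{2\Sigma}{7\rho}k^2+O(k^3),\qquad \theta_h'=\frac{12qk^2}{\rho}\,\mathrm{sech}^2k\xi+O(k^3),\qquad r_h=-\frac q\rho\theta_h'+O(k^3). \tag{8}$$

*There is $\beta_0>0$ such that the spectrum of $L$ on $L^2_k$ in $\mathrm{Re}\,z\ge-\beta_0\gamma k^3$ consists of two eigenvalues, counted with multiplicity. They are $0$ and*

$$\lambda=\frac{32\,\Sigma}{105\,\rho}\,k^4+o(k^4). \tag{9}$$

*If $\Sigma>0$, these holes are saddles and exist for all $q$ in an interval just below $q_E$. As $q\uparrow q_E$,*

$$\frac{\lambda}{(q_E-q)^2}\to\frac{112(1-c_1c_3)(1+c_3^2)(2+h)^2}{15\,\Sigma},\qquad g=\frac{dq_m}{dq}\to1-\frac{42(1-c_1c_3)(2+h)}{\Sigma}<0. \tag{10}$$

The sign condition is sharp for this family. If $\Sigma<0$, the holes lie outside the Eckhaus band and their core mode is damped. Table 1 shows that the region $\Sigma>0$ contains coefficient pairs studied in [1,2].

| $c_1$ | $c_3$ | $q_E$ | $\Sigma$ | $\lambda/(q_E-q)^2$ | $g$ |
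|---|---|---|---|---|---|
| 0 | 1.4 | 0.380 | 37.9 | 3.19 | −1.59 |
| 0 | 1.8 | 0.325 | 33.4 | 4.74 | −1.81 |
| 0.6 | 1.2 | 0.233 | 2.45 | 9.30 | −9.14 |
| 0.6 | 1.4 | 0.162 | −1.94 | – | – |

Table 1. Values of Eqs. (7) and (10). The last two columns are limits as $q\uparrow q_E$.

We first construct the profile. This step is a standard center manifold and Melnikov calculation [8], included because we need its constants.

Write $(1-ic_3)/(1+ic_1)=d_1-id_2$, so that $d_1+c_1d_2=1$ and $d_2-c_1d_1=c_3$. Put $\alpha=v/(1+c_1^2)$, $Q=q-c_1\alpha/2$, $p=\theta'$ and $n=\rho(e^{2r}-1)$. Steady solutions satisfy

$$(\partial+\alpha)r'-2Qp-d_1n=p^2-r'^2,\qquad (\partial+\alpha)p+2Qr'+d_2n=-2r'p. \tag{11}$$

At $v=v_g$ we have $\alpha=2qd_2$ and $Q=qd_1\ne0$, so $(r,r',r'')$ are local coordinates. Apply $\partial+\alpha$ to the first equation and add $2Q$ times the second:

$$(\partial+\alpha)^2r'+4Q^2r'-d_1n'+(2Qd_2-\alpha d_1)n=(\partial+\alpha)(p^2-r'^2)-4Qr'p. \tag{12}$$

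The linear part is $r'''+2\alpha r''+\kappa_1r'+\kappa_0r$, with

$$\kappa_1=\alpha^2+4Q^2-2\rho d_1,\qquad \kappa_0=-2\rho(v-v_g)/(1+c_1^2).$$

Set $v=v_g+4\gamma k^2$ and $D=k^2\hat D$. Then

$$\kappa_0=-8\alpha k^2+O(k^4),\qquad \kappa_1=k^2\Big[16c_3d_2h-\frac{2\rho\hat D}{1+c_1^2}\Big]+O(k^4).$$

At $k=0$ the spatial eigenvalues are $0,0,-2\alpha$. Hence there is a center manifold $r''=\Phi(r,r';q,v)$, of any finite smoothness, tangent to $r''=0$ at $k=0$. On it we scale

$$X=k\xi,\qquad r=-(12q^2k^2/\rho^2)R(X),$$

so that $r'=O(k^3)$ and $r''=O(k^4)$. The first of Eqs. (11) gives $p=-(\rho/q)r+(d_2/d_1)r'+O(k^4)$. Using $\rho/q^2=2(d_1^2+d_2^2)/d_1$ at $q_E$, Eq. (12) becomes

$$r'''+2\alpha r''+\kappa_1r'+\kappa_0r=\alpha(\rho/q)^2r^2+12d_1\rho\,rr'+O(k^6).$$

To leading order $R_{XX}=4R-6R^2$. Eliminating $R_{XXX}=(4-12R)R_X+O(k)$ gives

$$R_{XX}-4R+6R^2=-\frac{k}{2\alpha}\Big[4+\frac{\kappa_1}{k^2}+(72d_1h-12)R\Big]R_X+O(k^2).$$

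For $k=0$ this has the homoclinic orbit $N=\mathrm{sech}^2X$, with

$$\int N^2=\tfrac43,\qquad\int N_X^2=\tfrac{16}{15},\qquad\int NN_X^2=\tfrac{64}{105}.$$

The Melnikov condition is therefore $4+\kappa_1/k^2+\frac47(72d_1h-12)=0$. It has the simple root $\hat D=2\Sigma/(7\rho)$.

The implicit function theorem now gives $\hat D(k)$ and a homoclinic orbit, both smooth in $k$. The orbit and its derivatives are $O(e^{-3|X|/2})$. Since

$$D_q=-4q(1+c_3^2)/\rho^2\neq0,$$

this determines $q(k)$ and proves (8).

*Counting the core modes –* We compare $L$ with the linearized KdV operator, following the approach of [9]. We use this result of Pego and Weinstein [10]:

> On $L^2$ with weight $e^X$, the spectrum of $\partial_X(4-\partial_X^2-12N)$ in a half-plane $\mathrm{Re}\,\Lambda\ge-\beta_0$ consists only of $\Lambda=0$. This eigenvalue has geometric multiplicity one and algebraic multiplicity two.

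We take $0<\beta_0<1$. The derivative $\partial_X$ is invertible with this weight, so the same holds for $\mathcal A=4\partial_X-\partial_X^3-12N\partial_X$.

Write $V=MJ$, where $Ju=(r,r',\theta')$ and $M(\xi)$ is a $2\times3$ matrix. Then

$$z-L=(1-K)(z-L_\infty),\qquad K=M\mathcal G,\qquad \mathcal G=J(z-L_\infty)^{-1}.$$

On $L^2_k$, the operator $\mathcal G$ is a Fourier multiplier on the line $\nu=iy-k$. We estimate it for $\mathrm{Re}\,z\ge-\gamma k^3$ and small $k$.

Fix a small $y_0$. For $|y|\ge y_0$, the symbol $\mathcal G$ is uniformly bounded and decays as $|y|\to\infty$. This follows from (6) at $q_E$, continuity, and parabolicity at large $|y|$.

For $|y|\le y_0$, Eq. (6) at $q_E$ and $q-q_E=O(k^2)$ give $\mathrm{Re}\,z_+(iy)\le Ck^2y^2$. Taylor expansion of (5) about $iy$ then yields

$$\mathrm{Re}\,z_+(iy-k)\le-3\gamma k(k^2+y^2)+O(ky^4+k^2y^2+k^4)\le-2\gamma k|\nu|^2 .$$

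Hence $|z-z_+|\ge\gamma k|\nu|^2$. The other eigenvalue $z_-$ stays near $-2\rho$.

By (4), the right and left eigenvectors for $z_+$ are $(-q\nu/\rho+O(\nu^2),1)$ and $(c_3,1)+O(\nu)$. With $m=(-q/\rho,0,1)^T$ and $l=(c_3,1)$, this gives

$$k^2\mathcal G=\frac{k^2\nu}{z-z_+}\,m\,l+O(k).$$

The first term is $O(k/|\nu|)$, so it is small when $|\nu|\gg k$. For bounded $\hat\nu=\nu/k$ we insert (5) and put $z=\gamma k^3\Lambda$. Together these show that

$$k^2\mathcal G\to\frac1\gamma\,\frac{\hat\nu}{\Lambda-4\hat\nu+\hat\nu^3}\,m\,l, \tag{13}$$

uniformly for $\mathrm{Re}\,\hat\nu=-1$ and $\mathrm{Re}\,\Lambda\ge-1$. By (8), $k^{-2}M$ converges uniformly to a matrix $M_0(X)$, and $lM_0m=-12\gamma N$.

Thus $K(\Lambda)$ converges in norm to a compact operator $K_0(\Lambda)$, uniformly in this half-plane. The points where $1-K_0$ is singular are, with multiplicity, those of the scalar operator

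$$1+12N\partial_X(\Lambda-4\partial_X+\partial_X^3)^{-1}=(\Lambda-\mathcal A)(\Lambda-4\partial_X+\partial_X^3)^{-1}.$$

Moreover $\|K_0\|\to0$ as $|\Lambda|\to\infty$. So $1-K$ is invertible in $\mathrm{Re}\,\Lambda\ge-\beta_0$ outside any fixed small disc about $0$, once $k$ is small. Inside the disc its total multiplicity is two, by the operator Rouché theorem [11].

One of the two eigenvalues is $0$. The other, $\lambda=o(k^3)$, is real because $L$ is real.

*Growth rate –* Choose a nonzero $\chi$ in the two-dimensional adjoint spectral subspace with $\langle\chi,u_h'\rangle=0$. Then $\chi$ is an adjoint eigenvector for $\lambda$, whether or not $\lambda=0$. It is therefore a left null vector of $1-K$ at $z=\lambda$.

The left kernel of $1-K_0(0)$ is one-dimensional, and is found from $N_{XXX}=(4-12N)N_X$. After normalization, norm convergence and compactness give

$$\langle\chi,f\rangle=-\int N_X\,(c_3\,\mathrm{Re}f+\mathrm{Im}f)\,dX+o(1)\,\|e^Xf\|_{L^2(dX)}. \tag{14}$$

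In this section the orders of functions refer to this weighted norm.

Differentiate $F(u_h)+vu_h'=0$ with respect to $k$ and pair with $\chi$. Multiples of $u_h'$ drop out, so

$$\lambda\langle\chi,\partial_ku_h\rangle=-q_k\langle\chi,f\rangle, \tag{15}$$

where $q_k=dq/dk=O(k)$ and

$$f=\partial_qF+2(c_1+c_3)u_h'=2(1-ic_3)(S+ir_h'),\qquad S=q(e^{2r_h}-1)-\theta_h'.$$

The leading part of $f$ does not contribute to (14), so we remove it exactly. We may add $(L-\lambda)(S/\rho)$ to $f$ without changing the pairing. This gives

$$f+(L-\lambda)\frac S\rho=2(c_3+i)\Big(r_h'+\frac q\rho S'\Big)+O(k^4)=-\frac{4q}{\rho^2}(c_3+i)\,\theta_h''+O(k^4).$$

Put $P=12qk^2/\rho$. Equation (14) now yields

$$\langle\chi,f\rangle=-\tfrac{16}{15}D_qPk+o(k^3),$$

$$\langle\chi,\partial_ku_h\rangle=\frac P{k^2}\int N(2N+XN_X)\,dX+o(1)=\frac{2P}{k^2}+o(1). \tag{16}$$

Therefore $\lambda=\frac8{15}k^3\,dD/dk+o(k^4)$, which is (9).

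The limits (10) follow from (8), (9), $q_m=q+P+O(k^3)$ and $\rho(q_E)=2/(2+h)$. Finally, $g<0$ because

$$42(1-c_1c_3)(2+h)>84h(1+c_3^2)>\Sigma .$$

This proves Theorem 1.

*The threshold –* From now on $u_h$ is any saddle. Let $\varphi$ and $\chi$ be its unstable eigenvector and adjoint eigenvector, with $\langle\chi,\varphi\rangle=1$.

We first transfer the spectral information to bounded functions. For $\mathrm{Re}\,z>0$, the determinant of (4) has no root $\nu$ on the lines $\mathrm{Re}\,\nu=0$ and $\mathrm{Re}\,\nu=-a$. It has none between them for large $z$, and hence none for any such $z$.

So $z-L_\infty$ has the same exponentially decaying Green function on $L^2_a$ as on the space of bounded uniformly continuous functions. The localized operator $V$ is relatively compact on both spaces and maps their domains into both. It follows that $\lambda$ is the only spectrum in $\mathrm{Re}\,z>0$ on either space, and that $\varphi$ and $\chi$ decay exponentially at both ends. Since $Li=0$, we also have $\langle\chi,i\rangle=0$.

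Define

$$|w|_0=\|\mathrm{Re}\,w\|_{H^1}+\|w'\|_{H^1},\qquad \|w\|_{\mathcal Y}=\|w\|_{H^2_a}+|w|_0+\|\mathrm{Re}\,w\|_{L^1}+\|w'\|_{L^1}.$$

**Theorem 2.** *For small $\varepsilon=\|w\|_{\mathcal Y}$ with $\langle\chi,w\rangle=0$, there are Lipschitz functions $\zeta(w)=O(\varepsilon^2)$ and $\xi_0(w)=O(\varepsilon)$ with the following property. The solution $u_c$ with $u_c(0)=u_h+w+\zeta\varphi$ exists for all $t\geq0$, and $W=u_c-u_h(\cdot-\xi_0)$ obeys*

$$\|W\|_{H^2_a}\le C\varepsilon e^{-\beta t},\qquad|W|_0\le C\varepsilon(1+t)^{-1/4}. \tag{17}$$

The proof combines a weighted and an unweighted norm, as in [10,12]. We have $W_t=LW+\mathcal N$, where $\mathcal N$ collects the nonlinear terms and the change of $V$ under the shift $\xi_0$. For small arguments,

$$\|\mathcal N\|_{H^1_a}\le C(|\xi_0|+|W|_0)\|W\|_{H^2_a},\qquad \|\mathcal N\|_{H^1\cap L^1}\le C(|\xi_0|\,\|W\|_{H^2_a}+|W|_0^2),$$

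with corresponding Lipschitz bounds. Also $\|VW\|_{H^1\cap L^1}\le C\|W\|_{H^2_a}$.

Let $\Pi_s$ project off the eigenvalues $0$ and $\lambda$. Since $L$ is sectorial [13], $e^{tL}\Pi_s$ maps $H^1_a$ to $H^2_a$ with norm at most $Ct^{-1/2}e^{-2\beta t}$.

For the background, the slow part of $Je^{tL_\infty}$ has symbol $O(|y|e^{-cy^2t})$, and the rest is exponentially damped. Plancherel's theorem gives

$$|e^{tL_\infty}w|_0\le C(1+t)^{-1/4}\|w\|_{\mathcal Y},\qquad |e^{tL_\infty}f|_0\le Ct^{-1/2}(1+t)^{-1/4}\|f\|_{H^1\cap L^1}. \tag{18}$$

We iterate on pairs $(W,\xi_0)$ in the norm

$$\mathcal E=|\xi_0|+\sup_t e^{\beta t}\|W\|_{H^2_a}+\sup_t(1+t)^{1/4}|W|_0 .$$

The initial value is $W(0)=w+\zeta\varphi+\xi_0u_h'+O(\xi_0^2)$. Evaluate $\mathcal N$ and the $O(\xi_0^2)$ term at the previous iterate. Then fix the new $\zeta$ and $\xi_0$ by the linear condition

$$(1-\Pi_s)W(0)=-\int_0^\infty e^{-tL}(1-\Pi_s)\mathcal N\,dt .$$

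This gives $\zeta=O(\mathcal E^2)$ and $\xi_0=O(\varepsilon+\mathcal E^2)$. The solution of $W_t=LW+\mathcal N$ then obeys

$$\|W\|_{H^2_a}\le C(\varepsilon+\mathcal E^2)e^{-\beta t}.$$

The same $W$ solves $W_t=L_\infty W+VW+\mathcal N$. We apply (18) together with

$$\int_0^t(t-t')^{-1/2}(1+t-t')^{-1/4}(1+t')^{-1/2}dt'\le C(1+t)^{-1/4}.$$

The result is $|W|_0\le C(\varepsilon+\mathcal E^2)(1+t)^{-1/4}$. Differences of iterates obey the same estimates with a factor $C\mathcal E$. The map is thus a contraction on a ball of radius $O(\varepsilon)$, which proves Theorem 2.

*Hole lifetimes –* Translate so that $\xi_0=0$. We now multiply the initial condition for $A$ by $e^{b}$, where

$$\eta=\sup(|\mathrm{Re}\,b|+|b'|+|b''|)$$

is small and $b''$ is uniformly continuous. The perturbation $b$ need not decay, and its phase may be unbounded. We write $[Y]=\sup(|\mathrm{Re}\,Y|+|Y'|)$. For a fixed small $\delta$, the *lifetime* $\tau$ is the first time at which $|\langle\chi,u-u_c\rangle|=\delta$.

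**Theorem 3.** *A saddle has two unstable orbits $u_h+U_\pm(t)$, defined for $t\le t_0$, with $U_\pm=\pm e^{\lambda t}\varphi+O(e^{2\lambda t})$. There is $\kappa>0$ and, for each $u_c$ with $\varepsilon$ small, a linear functional*

$$G(b)=\langle\chi,b\rangle+O(\varepsilon\eta)$$

*with the following property. Fix $c>0$ and let $\eta\to0$ with $|G(b)|\ge c\eta$. Put $T=-\lambda^{-1}\ln|G(b)|$ and $\pm=\mathrm{sign}\,G(b)$. Then the solution with $u(0)=u_c(0)+b$ satisfies*

$$[\,u(t)-u_c(t)-U_\pm(t-T)\,]=O(\eta^\kappa)\qquad(0\le t\le T+t_0), \tag{19}$$

$$\tau=-\frac1\lambda\ln|G(b)|+\tau_\pm+O(\eta^\kappa). \tag{20}$$

*The constants $\tau_\pm$ depend only on the hole and on $\delta$.*

Taking $b$ proportional to $\varphi$ shows that the graph of Theorem 2 is the local threshold. Data just above it leave along $U_+$, and data just below it leave along $U_-$.

To prove the theorem, let $\Pi=\varphi\langle\chi,\cdot\rangle$. The spectral statement for bounded functions and sectoriality give

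$$\|e^{tL}(1-\Pi)f\|_{C^1}\le C(1+t^{-1/2})e^{\lambda t/4}\|f\|_\infty. \tag{21}$$

*(i) Unstable orbits.* Let $\|U\|_*=\sup\cosh(a_1\xi)(|U|+|U'|)$ with $0<a_1<a$. Conjugating by this weight changes $L$ by a first-order operator of size $O(a_1)$. For small $a_1$, therefore, $e^{tL}$ grows at most like $e^{3\lambda t/2}$ in the weighted space, and $\|\varphi\|_*<\infty$.

Let $\mathcal Q$ be the nonlinear remainder of (3) at $u_h$. The equation

$$U_\pm(t)=\pm e^{\lambda t}\varphi+\int_{-\infty}^te^{(t-t')L}\mathcal Q(U_\pm)\,dt'$$

is solved by contraction for $t\le t_0$, with $t_0$ sufficiently negative. The integral is $O(e^{2\lambda t})$ in $\|\cdot\|_*$.

*(ii) Linear growth.* The difference $Y=u-u_c$ satisfies $Y_t=LY+B(t)Y+\mathcal Q_t(Y)$. Here $\mathcal Q_t$ is the nonlinear remainder at $u_c(t)$, and

$$BY=2(1+ic_1)W'Y'-2(1-ic_3)\rho e^{2r_h}(e^{2\mathrm{Re}W}-1)\,\mathrm{Re}\,Y .$$

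By (17), the coefficients of $B$ are bounded by $C\varepsilon\min(1,e^{-a\xi-\beta t})$, and they are $O(\varepsilon e^{-\beta t})$ in $L^2_a$. With $\beta_1=\min(\beta a_1/a,\lambda/2)$, this gives

$$\|BY\|_\infty\le C\varepsilon[Y],\qquad|\langle\chi,BY\rangle|\le C\varepsilon e^{-\beta t}[Y],\qquad\|BU\|_\infty\le C\varepsilon e^{-\beta_1t}\|U\|_*. \tag{22}$$

Let $Y_0=\mu(t)\varphi+Y_\perp$, with $\Pi Y_\perp=0$, solve the linear equation with $Y_0(0)=b$. Then $\dot\mu=\lambda\mu+\langle\chi,BY_0\rangle$ and

$$Y_\perp=(1-\Pi)b+\int_0^te^{(t-t')L}(1-\Pi)(Lb+BY_0)\,dt'.$$

Note that $\|Lb\|_\infty\le C\eta$, even when the phase of $b$ is unbounded.

For small $\varepsilon$, Eq. (21) and the first two bounds in (22) give $[Y_0]\le C\eta e^{\lambda t}$. Hence $e^{-\lambda t}\mu$ converges, with error $O(\eta e^{-\beta t})$, to

$$G(b)=\langle\chi,b\rangle+\int_0^\infty e^{-\lambda t}\langle\chi,BY_0\rangle\,dt .$$

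Now split $BY_0=\mu B\varphi+BY_\perp$ and apply the third bound in (22) to $\varphi$. This yields

$$[\,Y_0-Ge^{\lambda t}\varphi\,]\le C\eta e^{(\lambda-\beta_1)t}. \tag{23}$$

*(iii) Nonlinear correction.* Put $\sigma=\eta e^{\lambda t}$, and write $U=U_\pm(t-T)=Ge^{\lambda t}\varphi+U_2$. Then $\|U_2\|_*\le C\sigma^2$. The error $E=Y-Y_0-U_2$ starts at size $O(\eta^2)$ in $C^1$ and obeys

$$E_t=(L+B)E+BU_2+\mathcal Q_t(Y)-\mathcal Q(U).$$

Suppose that $[E]\le\sigma e^{-\beta_1t}$ and that $\sigma$ is small. By (23), $[Y-U]\le C\sigma e^{-\beta_1t}$. The difference $\mathcal Q_t(U)-\mathcal Q(U)$ contains the factor $e^{2\mathrm{Re}W}-1$ and is estimated as in (22). So the forcing is at most

$$C\sigma^2e^{-\beta_1t}=C\eta^2e^{(2\lambda-\beta_1)t}.$$

Since $2\lambda-\beta_1\ge3\lambda/2$ and $B$ is small, Duhamel's formula returns $[E]\le C\sigma^2e^{-\beta_1t}$. This improves the assumed bound as long as $\sigma$ stays below a fixed small constant. On that interval

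$$[Y-U]\le C\eta e^{(\lambda-\beta_1)t}\le C\eta^\kappa,\qquad\kappa=\beta_1/\lambda .$$

The remaining interval up to $T+t_0$ has bounded length, and $e^{-\beta_1t}=O(\eta^\kappa)$ on it. Gronwall's inequality then gives (19).

Finally, $|\langle\chi,U_\pm(t)\rangle|$ is increasing and crosses $\delta$ with nonzero slope at a time $\tau_\pm<t_0$. Since $|\langle\chi,Y\rangle|\le C[Y]$ for every $Y$, Eq. (20) follows. This proves Theorem 3.

*Uniform backgrounds –* Let a threshold initial condition be given in the background $q_{coh}$. Launch the same profile into the background $q$ by multiplying it with $A_q/A_{q_{coh}}$. Then

$$b=(q-q_{coh})\,b_q+O((q-q_{coh})^2),\qquad b_q=i\xi-q/\rho,$$

with $b_q$ evaluated at $q_{coh}$. Direct substitution gives $Lb_q=\partial_qF+i(v-v_g)$. For the saddles of Theorem 1, Eqs. (15) and (16) therefore imply

$$\langle\chi,b_q\rangle=-\langle\chi,\partial_ku_h\rangle/q_k\ne0 .$$

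So the threshold is crossed transversally when $\varepsilon$ is small. Because $q_k<0$, raising $q$ pushes the hole to the same side as enlarging it. This agrees with the "winding up" observed in [1].

Equation (20) becomes

$$\tau=-\frac1\lambda\ln|q-q_{coh}|+\tau_0^\pm+O(|q-q_{coh}|^\kappa). \tag{24}$$

This is Eq. (2) with $s=1/\lambda$ exactly, on both sides of the threshold. Equation (10) gives $s$ in closed form as $q_{coh}\uparrow q_E$. If an unstable orbit does go on to form a nondegenerate defect, the time of that defect obeys the same law [14].

*Disordered backgrounds –* Theorem 3 also identifies what replaces the single wavenumber $q$ in a disordered state. It is the linear functional $G(b)$. For $u_c=u_h$, this is an average of the perturbation against the exponentially localized adjoint mode $\chi$.

Let $b=\eta b_*$, where $b_*$ is a random function that almost surely has the bounds required above. Suppose $G(b_*)$ has a continuous density that is positive at zero. Applying (20) to each realization gives, almost surely,

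$$\tau-\lambda^{-1}\ln(1/\eta)\to\tau_\pm-\lambda^{-1}\ln|G(b_*)|\qquad(\eta\to0).$$

The probability that this limit exceeds $t$ is asymptotic to a positive constant times $e^{-\lambda t}$. Thus arbitrarily weak disorder produces a spread of lifetimes of order $1/\lambda$, which does not shrink with the strength of the disorder. This makes precise the sensitivity on which the self-disordering mechanism of [2,3] relies.

In conclusion, we have proved the saddle structure of homoclinic holes and the logarithmic lifetime law directly from the CGLE. The results are unconditional for $\Sigma>0$ and $q$ just below $q_E$, where $s$ and $g$ are explicit. Theorems 2 and 3 also cover the finite-amplitude holes of [2] in stable backgrounds, provided these are saddles, which so far is supported only by numerics. The passage through the defect and the closing of the periodic cycle remain open.

---

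[1] M. van Hecke, Phys. Rev. Lett. **80**, 1896 (1998).

[2] M. van Hecke and M. Howard, Phys. Rev. Lett. **86**, 2018 (2001).

[3] M. Howard and M. van Hecke, Phys. Rev. E **68**, 026213 (2003).

[4] L. Brusch, A. Torcini, M. van Hecke, M. G. Zimmermann and M. Bär, Physica D **160**, 127 (2001); L. Brusch, A. Torcini and M. Bär, Physica D **174**, 152 (2003).

[5] B. Janiaud, A. Pumir, D. Bensimon, V. Croquette, H. Richter and L. Kramer, Physica D **55**, 269 (1992); A. van Harten, in *Nonlinear Dynamics and Pattern Formation in the Natural Environment* (Longman, 1995). The distinction between subcritical and supercritical Eckhaus instabilities of traveling waves is due to Janiaud *et al.*

[6] T. Haas, B. de Rijk and G. Schneider, arXiv:1808.06912.

[7] Y. Lin, A. van Kan and E. Knobloch, arXiv:2604.12847.

[8] J. Guckenheimer and P. Holmes, *Nonlinear Oscillations, Dynamical Systems, and Bifurcations of Vector Fields* (Springer, 1983).

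[9] R. L. Pego and M. I. Weinstein, Stud. Appl. Math. **99**, 311 (1997). For the spectra of pulses in dissipatively perturbed KdV equations, see T. Ogawa and H. Suzuki, SIAM J. Appl. Math. **57**, 485 (1997).

[10] R. L. Pego and M. I. Weinstein, Commun. Math. Phys. **164**, 305 (1994).

[11] I. C. Gohberg and E. I. Sigal, Math. USSR Sb. **13**, 603 (1971).

[12] T. Gallay, G. Schneider and H. Uecker, Discrete Contin. Dyn. Syst. B **4**, 349 (2004).

[13] D. Henry, *Geometric Theory of Semilinear Parabolic Equations* (Springer, 1981); A. Lunardi, *Analytic Semigroups and Optimal Regularity in Parabolic Problems* (Birkhäuser, 1995).

[14] Nondegenerate means that $(x,t)\mapsto A$ has a nonzero Jacobian at the zero. By (17) and (19), at time $T+t_0$ the solution agrees with the unstable orbit, up to a constant phase, to within $O(\eta^\kappa)$ in the norm $\sup e^{-a|\xi|}|\cdot|$. Bounded data for (1) give bounded solutions [15], so the difference obeys a linear parabolic equation with bounded coefficients. It therefore remains $O(\eta^\kappa)$ in $C^1$ on compact sets of later space–time. The implicit function theorem then shifts the zero by $O(\eta^\kappa)$.

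[15] A. Mielke, in *Handbook of Dynamical Systems*, Vol. 2 (Elsevier, 2002), p. 759.
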